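# Absence of a metallic phase in the one-dimensional Holstein model at half filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine whether quantum lattice fluctuations can destroy the Peierls state of the half-filled Holstein chain with spin-1/2 electrons. We prove that staggered charge correlations bound the pairing, spin and bond correlations at every coupling, phonon frequency and temperature. We also prove that a ground state with bounded number fluctuations has Peierls order. The inequalities survive a small reduction of the long-time tail of the phonon-mediated attraction. Within the standard bosonized description of gapless chains, this excludes the Luther-Emery metal and all critical points. The chain is then a Peierls insulator for every nonzero coupling and every finite phonon frequency. At weak dimensionless coupling $u$ the two-particle charge gap behaves as $\exp(-c\,u^{-3/2})$, and we calculate $c$ for all frequencies. The smallness of this gap accounts for the metallic behavior seen in simulations.

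---

A half-filled chain coupled to a classical lattice dimerizes and becomes insulating, however weak the coupling [1]. When the lattice is quantized, its zero-point motion competes with the distortion. For spinless fermions it restores a metal below a critical coupling [2,3]. Whether the same happens for electrons with spin has been debated for four decades.

The standard setting for this question is the Holstein model [4],

$$
H=\omega\sum_i b_i^\dagger b_i-\gamma\sum_i (b_i^\dagger+b_i)(n_i-1)-t\sum_{i\sigma}\left(c^\dagger_{i\sigma}c_{i+1\sigma}+\mathrm{h.c.}\right). \tag{1}
$$

Here $b_i$ annihilates a phonon of frequency $\omega$, $c_{i\sigma}$ annihilates an electron of spin $\sigma$, and $n_i=n_{i\uparrow}+n_{i\downarrow}$. We use rings with an even number $N$ of sites at inverse temperature $\beta$. The chemical potential is zero, so electron-hole symmetry fixes $\langle n_{i\sigma}\rangle=1/2$. A ground state of the infinite chain means any limit point as $\beta\to\infty$ and then $N\to\infty$. For $\omega\to\infty$ at fixed $U=2\gamma^2/\omega$, the model becomes the Hubbard chain with attraction $U$, which has a spin gap and a gapless charge mode.

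Hirsch and Fradkin [2] conjectured, from a strong-coupling expansion and simulations of short chains, that Peierls order persists for all finite $\omega$. Approximate renormalization group (RG) treatments agreed [5]. Jeckelmann, Zhang and White [6] then found, with the density matrix renormalization group (DMRG), a metal at weak coupling and a transition near $\gamma=0.8t$ for $\omega=t$.

Later simulations [7–10] and a functional RG calculation [11] supported this metal. It is now identified as a spin-gapped Luther-Emery liquid and regarded as established [12]. Its Luttinger parameter $K_c$ has been variously argued to be larger than one [7], equal to one [8], or smaller than one [10]. The most complete phase diagram is that of Zhao *et al.* [13]. It has a Luther-Emery phase along the whole weak-coupling edge and the whole high-frequency edge, with $K_c>1$ in DMRG calculations at large $\omega$.

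In this paper we show that none of these metals can occur, so that the critical coupling is zero at every finite $\omega$. The argument has three parts.

1. We prove exact correlation inequalities, and we prove that any ground state with bounded number fluctuations is a Peierls state. This part is rigorous.
2. We show that no gapless state is compatible with the inequalities. This part applies at all couplings. It assumes the standard field theory of gapless chains, which also underlies the interpretation of the data in Refs. [7–13]. We do not derive that field theory from Eq. (1), so this part is a field-theoretic derivation rather than a mathematical proof.
3. We calculate the gap at weak coupling by perturbative RG. This calculation does not use the inequalities and confirms the conclusion independently.

Our method treats the Holstein model as one member of a family of retarded interactions. Define

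$$
s_{i\sigma}=(-1)^i(2n_{i\sigma}-1)=\pm1,\qquad \rho_i=\tfrac12(s_{i\uparrow}+s_{i\downarrow})=(-1)^i(n_i-1).
$$

Integrating out the phonons gives, for an electronic observable $O$,

$$
\langle O\rangle=\frac1{Z}\left\langle \mathcal T\,O\,\exp\left[\frac12\sum_i\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\,J(\tau-\tau')\rho_i(\tau)\rho_i(\tau')\right]\right\rangle_0 . \tag{2}
$$

Here $\langle\cdot\rangle_0$ is the thermal average for free electrons, $\mathcal T$ is time ordering, and $Z$ is the normalization. The kernel of the Holstein model is

$$
J_H(\tau)=\gamma^2\,\frac{\cosh\omega(\beta/2-|\tau|)}{\sinh(\beta\omega/2)}\ \ge\ \gamma^2e^{-\omega|\tau|}. \tag{3}
$$

We call a kernel $J$ *admissible* if it is even, $\beta$-periodic, bounded, piecewise continuous and nonnegative. It need not come from a Hamiltonian. The expansion of Eq. (2) in powers of $J$ converges absolutely, because Hölder's inequality bounds a free time-ordered average by the product of the operator norms.

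Let $\Delta_i=c_{i\downarrow}c_{i\uparrow}$. The staggered charge, pairing and staggered spin correlation functions are

$$
C(m)=\langle\rho_i\rho_{i+m}\rangle,\qquad P(m)=\langle\Delta_i^\dagger\Delta_{i+m}\rangle,
$$

$$
S(m)=\tfrac14\langle(s_{i\uparrow}-s_{i\downarrow})(s_{i+m\uparrow}-s_{i+m\downarrow})\rangle .
$$

Order on the bonds is detected by the alternating part of $d_i=s_{i\uparrow}s_{i+1\uparrow}$. We prove that, for every admissible kernel, every $\beta$ and $2\le m\le N-2$,

$$
2|P(m)|\le C(m), \tag{4}
$$

$$
|S(m)|\le C(m), \tag{5}
$$

$$
\langle d_id_{i+m}\rangle\le\big[\langle d_i\rangle+C(m-1)+2C(m)+C(m+1)\big]^2 . \tag{6}
$$

The proof of Eq. (4) uses the idea of spin-reflection positivity [14] in a rotated frame. The hopping term commutes with the SU(2) pseudospin algebra generated by $\sum_i(-1)^i\Delta_i^\dagger$ and its adjoint [15]. The operators

$$
X_i=\Delta_i^\dagger+\Delta_i,\qquad Y_i=-\mathrm i(\Delta_i^\dagger-\Delta_i),\qquad \rho_i
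$$

form a vector under this algebra. A global rotation maps $\rho_i$ to $X_i$, fixes $Y_i$, and leaves $\langle\cdot\rangle_0$ unchanged.

Write $\langle\cdot\rangle'$ for the average (2) with $\rho$ replaced by $X$ in the exponent, and set $j=i+m$. Number conservation and reflection symmetry give $2P(m)=\langle Y_iY_j\rangle$. After the rotation, $C(m)=\langle X_iX_j\rangle'$ and $2P(m)=\langle Y_iY_j\rangle'$. Therefore

$$
\begin{aligned}
C(m)-2P(m)&=2\langle\Delta_i^\dagger\Delta_j^\dagger+\Delta_i\Delta_j\rangle',\\
C(m)+2P(m)&=2\langle\Delta_i^\dagger\Delta_j+\Delta_i\Delta_j^\dagger\rangle' .
\end{aligned} \tag{7}
$$

Expand the numerators on the right in powers of $J$. Each term is a nonnegative coefficient times a free average of pair operators. That average vanishes unless it contains equal numbers $n$ of $\Delta$ and $\Delta^\dagger$. Writing each $\Delta$ as $-c_\uparrow c_\downarrow$ produces a sign $(-1)^n$. Moving all up-spin operators to the left produces $(-1)^{n(2n-1)}$, so the signs cancel. The average then factorizes into two identical real numbers, one for each spin.

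Every term is thus nonnegative, and the same expansion gives $Z\ge1$. Both lines of Eq. (7) are nonnegative, which proves Eq. (4).

Equations (5) and (6) follow from a Lee-Yang property. With $a=(i,\sigma)$, we claim that

$$
p(w)=\Big\langle\prod_a(1+w_as_a)\Big\rangle\ne0\qquad\text{if } \mathrm{Re}\,w_a>0\text{ for all }a. \tag{8}
$$

A Lee-Yang theorem for fermions with instantaneous interactions was recently given by Rayudu *et al.* [16]. For retarded interactions we use the principle that ferromagnetic couplings preserve the property [17].

We need two classical results on polynomials of degree at most one in each variable. Call such a polynomial *zero-free* if it does not vanish when all $|x_a|<1$.

- If $W(s)$ is the Boltzmann weight of an Ising model with ferromagnetic pair couplings, then $\sum_sW(s)\prod_ax_a^{(1-s_a)/2}$ is zero-free [18].
- The coefficientwise product of two zero-free polynomials is zero-free [19].

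We also use Hurwitz's theorem: on a connected domain, a locally uniform limit of nonvanishing analytic functions is either nonvanishing or identically zero.

Divide $[0,\beta)$ into $M$ slices $\tau_k=k\beta/M$. The free generating function $\langle\mathcal T\exp\sum_{a,k}z_{ak}s_a(\tau_k)\rangle_0$ equals a nonvanishing factor times

$$
\prod_\sigma\det(1+B_\sigma),\qquad B_\sigma=\prod_k e^{-\beta h/M}e^{2Ez_{\sigma k}} .
$$

Here $h$ is the hopping matrix, $E=\mathrm{diag}[(-1)^i]$, and $z_{\sigma k}$ is the diagonal matrix of sources. As in work on the sign problem [20], consider the indefinite form $\psi^\dagger E\psi$. Since $Eh=-hE$, the matrix $e^{-\beta h/M}$ preserves this form. If all $\mathrm{Re}\,z>0$, the matrix $e^{2Ez}$ strictly increases it for $\psi\ne0$. Hence $B_\sigma\psi=-\psi$ is impossible, and the determinants do not vanish.

In the variables $x=e^{-2z}$, the generating function is a nonvanishing factor times $\sum_sW_0(s)\prod x^{(1-s)/2}$, where $W_0(s)$ is the free weight of a space-time configuration. This polynomial has no zeros when all $0<|x|<1$. Its constant term is the weight of a static, perfect charge-density wave, which is positive. By Hurwitz's theorem it also has no zeros when some of the $x$ vanish, so it is zero-free.

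The Riemann sum for the exponent in Eq. (2) is a ferromagnetic pair interaction among the $s_a(\tau_k)$, plus a constant. The two classical results show that the interacting polynomial is zero-free as well. Now let $x\to1$ on all slices except $\tau=0$, and let $M\to\infty$. The limit is not identically zero, because $Z\ge1$. Hurwitz's theorem and the substitution $w=(1-x)/(1+x)$ give Eq. (8).

To extract inequalities we use the Rayleigh argument for stable polynomials [21], a class recently applied to Gutzwiller states [22]. By electron-hole symmetry, $p$ is even. If all variables except $w_1,w_2$ are imaginary, then

$$
p=\alpha_0+\mathrm i\alpha_1w_1+\mathrm i\alpha_2w_2+\alpha_3w_1w_2
$$

with real $\alpha_0,\dots,\alpha_3$. Solving $p=0$ gives

$$
\mathrm{Re}\,w_1=-\frac{\alpha_0\alpha_3+\alpha_1\alpha_2}{|\mathrm i\alpha_1+\alpha_3w_2|^2}\,\mathrm{Re}\,w_2 .
$$

Equation (8) and Hurwitz's theorem therefore require

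$$
\alpha_0\alpha_3+\alpha_1\alpha_2\ge0. \tag{9}
$$

With all other variables zero, this says that $G_{ab}=\langle s_as_b\rangle\ge0$. Since $C=(G_{\uparrow\uparrow}+G_{\uparrow\downarrow})/2$ and $S=(G_{\uparrow\uparrow}-G_{\uparrow\downarrow})/2$, we obtain Eq. (5) and also $G_{\uparrow\uparrow}\le2C$.

Next let $1,2,3,4$ label the up-spin variables at sites $i,i+1,i+m,i+m+1$. Put

$$
G=G_{12}=G_{34}=\langle d_i\rangle,\quad Q=\langle d_id_{i+m}\rangle,\quad R=(G_{13}+G_{14})(G_{23}+G_{24}).
$$

For $w_3=w_4=\mathrm i/\sqrt\zeta$ with $\zeta>0$, and all remaining variables zero, Eq. (9) becomes

$$
(\zeta-G)(G\zeta-Q)+\zeta R\ge0 .
$$

Letting $\zeta$ decrease to $G+\sqrt R$ gives $Q\le(G+\sqrt R)^2$. Finally,

$$
\sqrt R\le\tfrac12(G_{13}+G_{14}+G_{23}+G_{24})\le C(m-1)+2C(m)+C(m+1),
$$

which proves Eq. (6).

We now turn to ground states of the infinite Holstein chain. The electronic order parameter is defined by

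$$
m_e^2=\lim_{L\to\infty}\frac1L\sum_{m=1}^LC(m).
$$

The Lee-Yang property implies that

$$
\sup_L\ \mathrm{Var}\Big(\sum_{i=1}^Ln_{i\uparrow}\Big)<\infty\quad\Longrightarrow\quad m_e>0 . \tag{10}
$$

The condition on the left holds in a fully gapped phase, where the $f$-sum rule makes the structure factor of $n_\uparrow$ of order $q^2$ at small $q$. Thus Eq. (10) rules out every fully gapped phase without Peierls order, whatever its period.

To prove it, suppose that $m_e=0$. Since $C\ge0$, there are even integers $m_k\to\infty$ such that $C(m_k+j)\to0$ for each fixed $j$. Take two finite blocks of sites, shift the second by $m_k$, and consider any limit point of the joint distribution of their occupations. Its polynomial $p(w_A,w_B)$ is even and satisfies Eq. (8). Moreover $G_{ab}=0$ for $a\in A$ and $b\in B$. We show that the two blocks are independent.

The function $f_a=\partial_a\ln p$ is analytic near the origin and imaginary for imaginary $w$. It has nonnegative real part when all $\mathrm{Re}\,w>0$, since $p$ is affine in $w_a$ with no root in the right half-plane. A function with these properties is constant if its gradient vanishes at the origin. Otherwise its leading variation along some direction with positive components would be $c\zeta^n$ with $n\ge2$, whose real part is negative for some $\mathrm{Re}\,\zeta>0$.

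Apply this first to $f_b(w_A,0)$, whose gradient is $G_{ab}=0$. It is constant, so $\partial_bf_a(w_A,0)=\partial_af_b(w_A,0)=0$. Apply it next to $f_a(w_A,w_B)$ as a function of $w_B$, at small imaginary $w_A$. This function is also constant. By analyticity $\partial_a\partial_b\ln p$ vanishes identically, so $p$ factorizes and the blocks are independent.

It follows that local functions of the occupations decorrelate under the shifts $m_k$. By approximation in $L^2$, so do all bounded measurable functions.

The last step is the argument of Aizenman, Goldstein and Lebowitz [23]. If the variance in Eq. (10) is bounded, the averages over $L$ of $-\sum_{i=0}^{L-1}(n_{i\uparrow}-\frac12)$ have a weak limit point $\chi_0$ in $L^2$. Its translates satisfy

$$
\chi_{i+1}-\chi_i=n_{i\uparrow}-\tfrac12 .
$$

The function $e^{2\pi\mathrm i\chi_0}$ thus changes sign under translation by one site. It has mean zero, yet it is perfectly correlated with all its even translates. This contradicts the decorrelation and proves Eq. (10).

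Charge order always comes with a lattice distortion. Let $\bar b=L^{-1}\sum_{i=1}^L(-1)^ib_i$ and $\bar\rho=L^{-1}\sum_{i=1}^L\rho_i$. For a ground state $|0\rangle$ of a finite ring, the commutator $[\bar b,H]=\omega\bar b-\gamma\bar\rho$ gives

$$
(\omega\bar b-\gamma\bar\rho)|0\rangle=-\gamma\,\frac{H-E_0}{H-E_0+\omega}\,\bar\rho\,|0\rangle .
$$

The squared norm of this vector is at most $(\gamma^2/8\omega)\langle[\bar\rho,[H,\bar\rho]]\rangle=O(1/L)$. Replacing $\bar b$ by $\bar b^\dagger$ adds $\omega^2/L$ to it. The phonon order parameter, $m_p^2=\lim_L\langle(\bar b+\bar b^\dagger)^2\rangle$, therefore obeys

$$
m_p=\frac{2|\gamma|}{\omega}\,m_e . \tag{11}
$$

This relation was observed numerically in Ref. [6], where it was left unproved for general parameters.

We next consider gapless ground states. Our assumption is that such a state is described at long distances by the usual charge and spin fields [24], $\nu=c,s$, with action

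$$
\mathcal S=\sum_\nu\int d^2r\left[\frac{(\nabla\phi_\nu)^2}{4\pi K_\nu}-\frac{y_\nu}{2\pi}\cos2\phi_\nu\right],\qquad r=(x,v_\nu\tau). \tag{12}
$$

As usual, this includes two further statements. A sufficiently weak, symmetric, short-range change of the lattice action shifts the couplings smoothly. Also, lattice operators contain the leading fields allowed by symmetry:

$$
\begin{aligned}
\rho_i&\simeq A\cos\phi_c\cos\phi_s+(-1)^i\partial_x\phi_c/\pi,&\qquad \Delta_i&\sim e^{\mathrm i\theta_c}\cos\phi_s,\\
s_{i\uparrow}-s_{i\downarrow}&\sim\sin\phi_c\sin\phi_s,& d_i-\langle d_i\rangle&\sim(-1)^i\sin(\phi_c+\phi_s).
\end{aligned} \tag{13}
$$

Here $\theta_c$ is the field dual to $\phi_c$. We assume nothing about the values of the couplings. With a spin gap, Eq. (12) also describes a liquid of bipolarons of any size.

We use the following standard properties of this theory [24]. At $y=0$, correlations of $e^{\mathrm i\phi}$ and $e^{\mathrm i\theta}$ decay as $r^{-K}$ and $r^{-1/K}$. The cosine is relevant for $K<1$. Near $K=1$, with $g=2(K-1)$, the flow is

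$$
\frac{dg}{dl}=-y^2,\qquad\frac{dy}{dl}=-gy. \tag{14}
$$

On the line $g=y>0$, correlations of $\cos\phi$ and $e^{\mathrm i\theta}$ decay as $(\ln r)^{1/2}/r$, and those of $\sin\phi$ as $(\ln r)^{-3/2}/r$. On the line $g=-y>0$, the cosine and sine exchange roles. Spin rotation symmetry imposes $y_s=-g_s$, and the spin mode is gapless when $g_s\ge0$. In the Peierls insulator both $y_c$ and $y_s$ flow to large positive values.

We compare these forms with Eqs. (4)–(6) at large even $m$. The gradient term in $\rho_i$ cannot help to satisfy the inequalities: its contribution to $C(m)$ is negative for even $m$, and it cancels to leading order in Eq. (6). Three behaviors are then forbidden for *every* admissible kernel.

**(a)** A gapless charge mode with $K_c>1$, or with $g_c=-y_c>0$. The functions $P$ and $C$ have the same spin factor. The ratio of their charge factors grows as $m^{K_c-1/K_c}$ or $(\ln m)^2$, contradicting Eq. (4).

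**(b)** A charge gap with $y_c<0$. Then $\phi_c$ is pinned where $\cos\phi_c=0$, and $C$ decays exponentially. If the spin mode is gapless, $S$ decays algebraically, contradicting Eq. (5). If it is gapped, there is long-range bond order, contradicting Eq. (6).

**(c)** A gapless spin mode with $g_s>0$, when the charge sector is not already covered by (a) or (b). The operator $d_i$ contains $\cos\phi_c\sin\phi_s$, which has the same charge factor as $\rho_i$. Its connected correlation exceeds the $2k_F$ part of $C$ by a factor $(\ln m)^2$, contradicting Eq. (6).

In particular, (a) excludes the stable Luther-Emery liquid. The only gapless possibilities left lie on boundaries of the forbidden regions:

- **(i)** a spin gap, with $K_c<1$ and $y_c=0$;
- **(ii)** a spin gap, with $g_c=y_c\ge0$, so that $K_c\to1$;
- **(iii)** a gapless spin mode with $g_s=0$.

These cannot be dismissed as accidental, since the attractive Hubbard chain realizes (ii) for every $U$. To exclude them we use the strict positivity of $J_H$ at all times. Choose $\tau_0$ much longer than all microscopic times, including the inverse of any gap. Lower the kernel by a constant $\kappa$ for $\tau_0\le|\tau|\le2\tau_0$, and extend it periodically. By Eq. (3), the new kernel is admissible if

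$$
0<\kappa\le\gamma^2e^{-2\omega\tau_0}.
$$

The action changes by the symmetric, finite-range term

$$
\delta\mathcal S=\kappa\sum_i\int d\tau\int_{\tau_0}^{2\tau_0}d\tau'\,\rho_i(\tau)\rho_i(\tau+\tau'). \tag{15}
$$

Because the two operators are far apart, the field theory determines the effect of this term even when $\gamma$ is large. We first fix a large $\tau_0$, and then take $\kappa$ small enough for the first-order shifts of the couplings to dominate. These shifts follow from the operator product expansion, as in RG treatments of spin-Peierls chains [25]:

$$
\cos\phi(r)\cos\phi(0)=\frac{1}{2r^K}\left[1-\tfrac12(r\cdot\nabla\phi)^2+r^{2K}\cos2\phi+\cdots\right]. \tag{16}
$$

In cases (i) and (ii) we absorb $\langle\cos\phi_s\rangle$ into $A$ and insert Eq. (16) into Eq. (15). The gradient term lowers the temporal stiffness. Since $1/4\pi K_c$ is the geometric mean of the spatial and temporal stiffnesses, we find

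$$
\begin{aligned}
\delta y_c&=-\frac{\pi\kappa A^2}{v_c}\int_{\tau_0}^{2\tau_0}(v_c\tau)^{K_c}\,d\tau,\\
\delta K_c&=\frac{\pi\kappa A^2K_c^2}{2v_c}\int_{\tau_0}^{2\tau_0}(v_c\tau)^{2-K_c}\,d\tau .
\end{aligned} \tag{17}
$$

Subleading fields in $\rho_i$ and irrelevant couplings give corrections that are smaller by powers of $\tau_0$. In case (ii), $A$ and the couplings are evaluated at the scale $\tau_0$, and the marginal coupling gives relative corrections of order $1/\ln\tau_0$. For large $\tau_0$, none of these corrections can change the signs in Eq. (17).

In case (i), the perturbation generates a relevant coupling $y_c<0$. The new admissible kernel then has the forbidden behavior (b).

In case (ii), Eq. (17) gives

$$
\delta g_c=-\delta y_c=\tfrac{3\pi}{2}\kappa A^2\tau_0^2>0 ,
$$

so the new kernel has $g_c>y_c$. If $g_c\ge|y_c|$, it has behavior (a). Otherwise $y_c$ is negative and flows to strong coupling, which is behavior (b).

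In case (iii) we may assume that the charge sector is of neither type (a) nor type (b). The positive function $\mathcal G(\tau)=\langle\cos\phi_c(\tau)\cos\phi_c(0)\rangle$ then decays no faster than $1/\tau$. Applying Eq. (16) to the spin field gives

$$
\delta g_s=-\delta y_s=\pi\kappa A^2\int_{\tau_0}^{2\tau_0}\tau\,\mathcal G(\tau)\,d\tau>0 .
$$

The gradient term in $\rho_i$ contains no spin field and does not compete with this shift. Whatever happens in the charge sector, the new kernel has one of the behaviors (a)–(c).

Each case thus contradicts the exact inequalities. We conclude that both modes are gapped, and Eqs. (10) and (11) then give

$$
m_e>0,\qquad m_p>0\qquad\text{for all }\gamma\ne0,\quad 0<\omega<\infty . \tag{18}
$$

The argument does not apply at $\gamma=0$ or $\omega=\infty$, where the kernel has no tail to reduce. These are exactly the two limits known to be gapless.

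It remains to calculate the gap and to see why it has escaped detection. We fix $\omega/t$ and expand in

$$
u=\frac{U}{2\pi t}=\frac{\gamma^2}{\pi\omega t}.
$$

The interaction at frequency transfer $\Omega$ is $-UD(\Omega)$, with $D=\omega^2/(\omega^2+\Omega^2)$. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the backward, forward and umklapp vertices at the Fermi points and zero frequency. They determine the couplings through [24]

$$
g_s=\frac{\Gamma_1}{2\pi t},\qquad g_c=\frac{\Gamma_1-2\Gamma_2}{2\pi t},\qquad y_c=-\frac{\Gamma_3}{2\pi t}.
$$

At first order all three vertices equal $-U$. The spin mode therefore acquires a gap with $\ln(t/E_s)\simeq1/u$. The charge mode lies exactly on the separatrix $g_c=y_c=u$. Its fate is decided by the finite second-order terms, which a leading-logarithmic treatment does not determine when $\omega$ is comparable to $t$ or larger.

With $\epsilon=-2t\cos k$, define

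$$
a[f]=\int\frac{dk\,d\Omega}{(2\pi)^2}\frac{f(\Omega)}{\Omega^2+\epsilon^2},\qquad
b[f]=\int\frac{dk\,d\Omega}{(2\pi)^2}\frac{f(\Omega)}{(\mathrm i\Omega-\epsilon)^2}.
$$

We integrate over $|\epsilon|>\Lambda$, where $\Lambda\ll t,\omega$. Using $\epsilon_{k+\pi}=-\epsilon_k$, the one-loop vertices are

$$
\begin{aligned}
\Gamma_1&=-U+U^2\big(-a[D^2]-b[D^2]-2a[1-D]\big),\\
\Gamma_2&=-U+U^2\big(-a[D^2]+a[D^2]+2b[1-D]\big),\\
\Gamma_3&=-U+U^2\big(+b[D^2]+a[D^2]-2a[1-D]\big).
\end{aligned} \tag{19}
$$

In each bracket the first term is the particle-particle ladder and the second is the crossed ladder. The third is the sum of the fermion bubble and the two vertex corrections.

The combination $\Gamma_1+\Gamma_3-2\Gamma_2$ measures the breaking of pseudospin symmetry. Our cutoff respects this symmetry, so it introduces no spurious contribution. External-leg factors are common to the three vertices and affect the combination only at third order. The ladders cancel, and the remainder converges as $\Lambda\to0$:

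$$
\begin{aligned}
\Gamma_1+\Gamma_3-2\Gamma_2&=-8U^2\int\frac{dk\,d\Omega}{(2\pi)^2}\,\frac{\Omega^2}{\omega^2+\Omega^2}\,\frac{\epsilon^2}{(\Omega^2+\epsilon^2)^2}\\
&=-2U^2\int\frac{dk}{2\pi}\frac{|\epsilon|}{(\omega+|\epsilon|)^2}.
\end{aligned} \tag{20}
$$

Equivalently,

$$
y_c-g_c=4Fu^2+O(u^3),\qquad F=\int_0^{\pi/2}\frac{\cos k\,dk}{(\omega/2t+\cos k)^2}. \tag{21}
$$

The function $F$ behaves as $\ln(t/\omega)$ for $\omega\ll t$ and as $4t^2/\omega^2$ for $\omega\gg t$. It is positive for every finite $\omega$. The flow therefore always starts on the Peierls side of the separatrix, in agreement with Eq. (18).

Equation (14) conserves

$$
\mu^2=y_c^2-g_c^2=8Fu^3[1+O(u)].
$$

Higher loops change this only by the indicated relative amount, because symmetry keeps the line $y_c=g_c$ invariant to all orders. The opening of the spin gap affects the charge flow only through irrelevant couplings, which are exponentially small at that scale.

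Integrating $dg_c/dl=-(\mu^2+g_c^2)$, we find that strong coupling is reached at $l_c\simeq[\pi/2+\arctan(u/\mu)]/\mu$. Let $E_{g2}$ be the energy needed to add two electrons, as in Ref. [6]. Since $E_{g2}\sim te^{-l_c}$,

$$
\ln\frac{t}{E_{g2}}=\frac{\pi}{\sqrt{8F}}\,u^{-3/2}-\frac1u+O(u^{-1/2}). \tag{22}
$$

Each cosine in $\rho_i$ has dimension close to $1/2$ until its field is pinned. Hence $m_e\sim(E_sE_{g2})^{1/2}/t$ up to powers of $u$, and

$$
\ln\frac1{m_e}=\frac{\pi}{2\sqrt{8F}}\,u^{-3/2}+O(u^{-1/2}). \tag{23}
$$

Quantum fluctuations thus change the mean-field dependence $e^{-1/u}$ of the two-particle gap into the much smaller $\exp(-c\,u^{-3/2})$, with $c=\pi/\sqrt{8F}$.

The metallic example of Ref. [6], $\gamma=0.4t$ and $\omega=t$, has $u\approx0.051$ and $F\approx0.69$. Equation (22) puts the *logarithm* of the charge correlation length at about $10^2$, whereas the chains studied had at most 100 sites. Data on such chains necessarily look metallic.

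The flow also reconciles the conflicting estimates of $K_c$. The coupling $g_c$ stays positive until $l=\arctan(u/\mu)/\mu$, so the running value $K_c=1+g_c/2$ exceeds one over an enormous range of lengths. Beyond the spin correlation length, however, the local decay exponents of $C$ and $P$ are $1+g_c/2-y_c$ and $1-g_c/2$. Since $y_c>g_c$, charge correlations dominate throughout this range. Simulations find just this combination [10,26], and Tam, Tsai and Campbell [26] attributed it to finite-size corrections.

In summary, we have proved exact inequalities for the half-filled Holstein chain and shown rigorously that bounded number fluctuations imply Peierls order. Within the standard field theory of gapless chains, the inequalities leave no metallic phase and no critical point at any nonzero coupling and finite phonon frequency, as Hirsch and Fradkin conjectured. The reported metal-insulator transition is then a crossover, at which the charge correlation length falls below the size of the simulated chain. Equations (22) and (23) give the gap and the order parameter at weak coupling, where the chain had been identified as a metal.
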